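\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\usepackage[margin=32mm]{geometry}
\renewcommand{\baselinestretch}{1.1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}[2]{\ensuremath{#1{\,\square\,}#2}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Grid-like-minors]{Quadratic treewidth forces\\ a large grid-like-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of paths in a graph is a \emph{grid-like-minor of order} $\ell$ if its intersection graph is bipartite and has a $K_\ell$-minor. Reed and Wood proved that treewidth $c\ell^4\sqrt{\log\ell}$ forces such a set. A later construction of Hatzel, Komosa, Pilipczuk and Sorge lowers this bound to $\ell^2$ times a large power of $\log\ell$. We prove that treewidth $c\ell^2$ suffices, which is best possible apart from the constant. As applications, every graph $G$ of treewidth at least $c\ell^2$ has a $K_\ell$-minor in \CP{G}{K_2}, and has a bramble of order $\ell$ and congestion $2$. These bounds are also optimal up to a constant factor.
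\end{abstract}

\maketitle

\section{Introduction}

The Grid Minor Theorem of Robertson and Seymour \cite{GM5} says that large treewidth forces an $\ell\times\ell$ grid minor. Chekuri and Chuzhoy \cite{CC16} were the first to show that treewidth polynomial in $\ell$ is enough. Ignoring logarithmic factors, Chuzhoy and Tan \cite{CT21} reduced the bound to $\ell^9$, and a recent preprint of Hajiaghayi \cite{Haj26} reduces it to $\ell^6$. In the other direction, Robertson, Seymour and Thomas \cite{RST94} showed that treewidth $\Omega(\ell^2\log\ell)$ is necessary.

Before any polynomial bound was known, Reed and Wood \cite{RW12} proposed a substitute for the grid. They call a set of paths in a graph a \emph{grid-like-minor of order} $\ell$ if its intersection graph\footnote{This graph has one vertex for each path, and two paths are adjacent if they have a common vertex.} is bipartite and has a $K_\ell$-minor. See \cite{KT10} for an algorithmic version of their theorem and an application to logic.

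\begin{theorem}[Reed and Wood \cite{RW12}]\label{thm:RW}
For some constant $c$, treewidth at least $c\ell^4\sqrt{\log\ell}$ forces a grid-like-minor of order $\ell$.
\end{theorem}

The closest later work is by Hatzel, Komosa, Pilipczuk and Sorge \cite{HKPS22}. Building on \cite{CC15,CC16}, they proved that treewidth $\ell^2(\log\ell)^{O(1)}$ forces a bramble of order $\ell$ and \emph{congestion} $2$, meaning that no vertex is in more than two elements. Their bramble is made from two families of disjoint paths, and these paths form a grid-like-minor. So, although it is not stated there, their proof improves the bound in Theorem~\ref{thm:RW} to $\ell^2(\log\ell)^{O(1)}$, with a large exponent on the logarithm. Our main result determines the correct order of magnitude.

\begin{theorem}\label{thm:Main}
There are constants $c,c'>0$ with the following properties. For every $\ell\geq1$, each graph of treewidth at least $c\ell^2$ has a grid-like-minor of order $\ell$. For every sufficiently large $\ell$, some graph of treewidth at least $c'\ell^2$ has no grid-like-minor of order $\ell$.
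\end{theorem}

In view of the lower bound in \cite{RST94}, grid-like-minors are thus forced by asymptotically less treewidth than grid minors. In particular, no bound for the Grid Minor Theorem could give Theorem~\ref{thm:Main}.

Reed and Wood applied Theorem~\ref{thm:RW} to the cartesian product \CP{G}{K_2}, which is obtained from two disjoint copies of $G$ by joining the two copies of each vertex. We obtain optimal forms of that application and of the theorem of Hatzel et al.

\begin{theorem}\label{thm:Apps}
There is a constant $c$ such that, for every graph $G$ of treewidth at least $c\ell^2$,
\begin{enumerate}
\item[(a)] \CP{G}{K_2} has a $K_\ell$-minor, and
\item[(b)] $G$ has a bramble of order at least $\ell$ and congestion $2$.
\end{enumerate}
Neither statement holds with $c\ell^2$ replaced by a function in $o(\ell^2)$.
\end{theorem}

As in \cite{CC15,HKPS22}, we use disjoint pieces of $G$ to simulate the rounds of the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV09}. Three ingredients remove the logarithms. First, a graph with a well-linked set can be split into two such graphs at the loss of a constant factor, whatever its maximum degree (Section~\ref{sec:Split}). Second, we play a \emph{tapered} game, in which round $i$ involves only an $i^{-O(1)}$ fraction of the vertices. Any number of such rounds can be simulated at the loss of a constant factor (Section~\ref{sec:Main}). Third, the tapered game on $k$ vertices can be used to force a complete minor of order $\Omega(\sqrt{k})$, without building an expander on $\Omega(k)$ vertices (Sections~\ref{sec:Mixers} and~\ref{sec:Pyramids}).

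\section{Background}

Graphs are finite, and `disjoint' means vertex-disjoint. Let $[n]:=\{1,\dots,n\}$. All constants, including those implicit in $O(\cdot)$, are absolute. We write $\tw(G)$ for the treewidth of $G$, and $N_G(C)$ or $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \emph{separation} of $G$ is a pair $(U,W)$ with $U\cup W=V(G)$ and no edge between $U\setminus W$ and $W\setminus U$. Its \emph{order} is $|U\cap W|$.

A \emph{bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a vertex set that meets all of its elements.

\begin{theorem}[Seymour and Thomas \cite{ST93}]\label{thm:Duality}
The maximum order of a bramble in $G$ equals $\tw(G)+1$.
\end{theorem}

\begin{lemma}[Robertson and Seymour \cite{GM2}]\label{lem:Balanced}
For every $X\subseteq V(G)$, there is a separation $(U,W)$ of $G$ of order at most $\tw(G)+1$ such that $|X\cap U|\geq|X|/3$ and $|X\cap W|\geq|X|/3$.
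\end{lemma}

A set $X\subseteq V(G)$ is \emph{well-linked} in $G$ if for all $A,B\subseteq X$ with $|A|=|B|$, there are $|A|$ disjoint paths from $A$ to $B$. The sets $A$ and $B$ may intersect, in which case each vertex of $A\cap B$ is necessarily a one-vertex path of the family. By Menger's Theorem, $X$ is well-linked if and only if every separation $(U,W)$ satisfies
\begin{equation}\label{eq:WL}
|U\cap W|\geq\min\{|X\cap U|,|X\cap W|\}.
\end{equation}
Subsets of well-linked sets are well-linked. It is well known that a graph of treewidth at least $2k+1$ has a well-linked set of size $k$; a proof is included after Lemma~\ref{lem:Core}.

We also use the following form of Menger's Theorem, which amounts to one augmentation of a flow.

\begin{lemma}[Perfect \cite{Perfect68}]\label{lem:Augment}
Let $S\subseteq S^*$ and $T\subseteq T^*$ be vertex sets in a digraph, with $|S|=|T|=m$. Suppose that there are $m$ disjoint directed paths from $S$ to $T$, and $m+1$ disjoint directed paths from $S^*$ to $T^*$. Then for some $s\in S^*\setminus S$ and $v\in T^*\setminus T$, there are $m+1$ disjoint directed paths from $S\cup\{s\}$ to $T\cup\{v\}$.
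\end{lemma}

\section{Main Proofs}\label{sec:Main}

This section derives Theorems~\ref{thm:Main} and~\ref{thm:Apps} from two results that are proved later, namely Lemmas~\ref{lem:Split} and~\ref{lem:CutPlayer}.

The following is a variant of a notion due to Chekuri and Chuzhoy \cite{CC16}. A \emph{tree-of-sets} in $G$ consists of:
\begin{itemize}
\item a rooted tree in which each node has at most two children;
\item pairwise disjoint subgraphs $G_x$ of $G$, and sets $I_x\subseteq V(G_x)$, one for each node $x$;
\item for each node $y$ with parent $x$, a set $O_y\subseteq V(G_x)$ and a perfect matching $M_y\subseteq E(G)$ between $O_y$ and $I_y$.
\end{itemize}
For each node $x$, we require that $I_x$ and the sets $O_y$ of the children $y$ of $x$ are pairwise disjoint, and that their union is well-linked in $G_x$. The \emph{width} of $x$ is $w_x:=|I_x|$. A node is \emph{free} if it has at most one child. We may always replace $I_y$ or $O_y$ by a subset, provided that $M_y$ and the other set are restricted accordingly.

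The proof of the next lemma follows the repeated splitting of Chuzhoy \cite{Chuzhoy16}.

\begin{lemma}\label{lem:Uniform}
Let $L$ be a power of $2$, let $w\geq1$ be an integer, and let $X$ be well-linked in $G$ with $|X|\geq L^{68}w$. Then $G$ has a tree-of-sets with at least $L$ free nodes, in which every node has width $w$, and $I_x\subseteq X$ for the root $x$.
\end{lemma}

\begin{proof}
We first describe how to \emph{split} a free node $x$ with parameter $r$, assuming that $x$ and its child (if any) have width $2^{17}r$. Choose disjoint sets $A$ and $B$ of size $2^{16}r$, with $A\subseteq I_x$. Take $B\subseteq O_y$ if $x$ has a child $y$, and $B\subseteq I_x$ otherwise. Applying Lemma~\ref{lem:Split} in $G_x$ gives subgraphs $G_1,G_2$, a matching $M$, and sets $A',B'$. Say $A'\subseteq V(G_1)$. Replace $x$ by a node $x_1$ with a child $x_2$, where $G_{x_i}:=G_i$, $I_{x_1}:=A'$ and $M_{x_2}:=M$. If $y$ exists, then put $O_y:=B'$, and make $y$ a child of the node $x_i$ for which $B'\subseteq V(G_i)$. The result is a tree-of-sets.

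Suppose that every node has width $2^{34}r$. Split the free nodes of even depth with parameter $2^{17}r$. No two of them are adjacent, so these operations do not interfere. Reduce all widths to $2^{17}r$. Then split the free nodes that originally had odd depth, with parameter $r$, and reduce all widths to $r$. Call this a \emph{pass}.

Give weight $3$ to each leaf, weight $2$ to each node with one child, and weight $0$ to the other nodes. Splitting a leaf gives two nodes of total weight $5$. Splitting a node with one child gives two nodes of total weight $3$ or $4$. So a pass multiplies the total weight by at least $\frac32$. Start with a single node $x$, where $G_x=G$ and $I_x\subseteq X$ has size $L^{68}w$. After $2\log_2L$ passes, all widths equal $w$ and the total weight is at least $3L$. Hence there are at least $L$ free nodes.
\end{proof}

For positive integers $k$ and $i$, define
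\[k_i:=\left\lfloor k/(2i)^{272}\right\rfloor.\]

\begin{lemma}\label{lem:Tapered}
If $\tw(G)\geq2k+1$, then $G$ has a tree-of-sets in which no node is wider than its parent, and in which there are distinct free nodes $x_i$ of width at least $k_i$, one for each $i$ with $k_i\geq1$.
\end{lemma}

\begin{proof}
Let $L_j:=2^{2^j}$ and $w(j):=\lfloor k/(L_1\cdots L_j)^{68}\rfloor$. At stage $0$, take a single node $x$ with $G_x=G$, where $I_x$ is a well-linked set of size $k$. At stage $j\geq1$, provided that $w(j)\geq1$, take a leaf $x$ created at stage $j-1$. Apply Lemma~\ref{lem:Uniform} to $I_x$ in $G_x$ with $L=L_j$ and $w=w(j)$, and replace $x$ by the resulting tree. At least $L_j-1$ free nodes of width $w(j)$ from stage $j$ survive to the end.

Given $i$, let $j\geq1$ be least with $L_j>i$. Then $L_j\leq(2i)^2$ and $L_1\cdots L_j\leq L_j^2$, so $w(j)\geq k_i$. Thus, if $k_i\geq1$, at least $i$ free nodes have width at least $k_i$. Now choose $x_1,x_2,\dots$ greedily.
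\end{proof}

The \emph{tapered game of size $k$} starts with the edgeless graph on $[k]$. In round $i$, the \emph{cut player} names disjoint sets $A,B\subseteq[k_i]$ of equal size. The \emph{matching player} then adds a perfect matching between $A$ and $B$. Parallel edges are allowed. The cut player decides when to stop.

\begin{lemma}\label{lem:Simulate}
Suppose that the cut player can force a $K_\ell$-minor in the tapered game of size $k$. Then every graph $G$ with $\tw(G)\geq2k+1$ has a grid-like-minor of order $\ell$.
\end{lemma}

\begin{proof}
Take the tree-of-sets from Lemma~\ref{lem:Tapered}. Working down from the root, we label each set $I_x$ as $\{v_{x,a}:a\in[w_x]\}$, and define a path $P_{x,a}$ that ends at $v_{x,a}$. At the root, the labelling is arbitrary and each path has one vertex. Now let $y$ be a child of $x$. There are $w_x$ disjoint paths in $G_x$ from $I_x$ to $O_y\cup\{v_{x,a}:a>w_y\}$. For $a\leq w_y$, the path that starts at $v_{x,a}$ ends in $O_y$ and contains no other vertex of $I_x$. Extend it by an edge of $M_y$. Call the result $P_{y,a}$, and call its last vertex $v_{y,a}$.

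Colour the nodes red and blue so that each non-leaf has exactly one child of its own colour. Each monochromatic component $R$ of the tree is a downward path. For each $a$ not exceeding the width of the top node of $R$, the paths $P_{y,a}$ with $y\in R$ and $w_y\geq a$ concatenate to a path $P_{R,a}$. Give this path the colour of $R$. By construction, paths of the same colour are disjoint. If $x$ is free, then all the paths that meet $G_x$ have the colour of $x$.

For $a\in[k]$, let $\mathcal{P}_a$ be the set of all paths $P_{R,a}$. If the top node of $R$ has a parent $x$, then $P_{R,a}$ starts at $v_{x,a}$. Hence each nonempty $\mathcal{P}_a$ has a connected intersection graph.

Let the cut player follow a strategy that forces a $K_\ell$-minor. Suppose that nonempty sets $A$ and $B$ are named in round $i$, and let $x:=x_i$. Take $|A|$ disjoint paths in $G_x$ from $\{v_{x,a}:a\in A\}$ to $\{v_{x,b}:b\in B\}$, and give them the colour opposite to that of $x$. For each such path from $v_{x,a}$ to $v_{x,b}$, the matching player adds the edge $ab$. This path intersects a member of $\mathcal{P}_a$ and a member of $\mathcal{P}_b$.

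Let $\mathcal{P}$ consist of all the coloured paths when the game ends. These paths are distinct. Indeed, only the paths added during the game contain two vertices of one set $I_x$, and if $R$ has a non-root top node $y$, then the paths $P_{R,a}$ are precisely those that use $M_y$. Since the nodes $x_i$ are distinct and free, paths of the same colour are still disjoint. So the intersection graph of $\mathcal{P}$ is bipartite. Contracting each nonempty $\mathcal{P}_a$ shows that it contains, as a minor, the final graph of the game without its isolated vertices. The result follows (the case $\ell=1$ being trivial).
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:CutPlayer}, the cut player can force a $K_\ell$-minor in the tapered game of size $k$, for some $k=O(\ell^2)$. Apply Lemma~\ref{lem:Simulate}.
\end{proof}

The remaining statements use the following observation.

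\begin{lemma}[Reed and Wood \cite{RW12}]\label{lem:Product}
The intersection graph of any grid-like-minor in $G$ is a minor of \CP{G}{K_2}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Apps} and the second part of Theorem~\ref{thm:Main}]
Statement (a) follows from the first part of Theorem~\ref{thm:Main} and Lemma~\ref{lem:Product}. For (b), we argue as in \cite{RW12}. Take a grid-like-minor of order $2\ell$, and for each branch set of the $K_{2\ell}$-minor take the union of its paths. These $2\ell$ connected subgraphs pairwise intersect, and no vertex is in three of them. So they form a bramble of order at least $\ell$.

The lower bounds come from the usual example. There is a constant $\varepsilon>0$ such that, for every large even $n$, some cubic $n$-vertex graph $G$ has treewidth at least $\varepsilon n$; any family of cubic expanders will do (see \cite{GM09}). The graph \CP{G}{K_2} has $4n$ edges. If $\binom{\ell}{2}>4n$, then it has no $K_\ell$-minor, and so $G$ has no grid-like-minor of order $\ell$. Now consider a bramble in $G$ with congestion $2$ and at least $\ell$ elements. For any two elements, some edge meets both, and each edge meets at most four elements. Thus $\binom{\ell}{2}\leq6|E(G)|=9n$. Taking the largest even $n$ with $9n<\binom{\ell}{2}$ proves all three lower bounds.
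\end{proof}

\section{Splitting a Well-Linked Set}\label{sec:Split}

The aim of this section is Lemma~\ref{lem:Split}. Chuzhoy \cite{Chuzhoy16} proved a result of this type for graphs of bounded degree. The reduction to bounded degree in \cite{CC15} loses a polylogarithmic factor, so we need a different argument. We begin by finding two disjoint subgraphs of linear treewidth. With a polylogarithmic loss, this is a special case of a theorem of Chekuri and Chuzhoy \cite{CC13}.

\begin{lemma}\label{lem:Two}
For each integer $t\geq1$, every graph $G$ with $\tw(G)\geq648t$ has two disjoint subgraphs of treewidth at least $t$.
\end{lemma}

\begin{proof}
Suppose not. Then the connected subgraphs of treewidth at least $t$ form a bramble. By Theorem~\ref{thm:Duality}, some set $S$ of exactly $\tw(G)+1$ vertices meets all of them. Let $F:=V(G)\setminus S$, so that $\tw(G[F])<t$. Deleting a vertex lowers the treewidth by at most $1$. Hence
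\begin{equation}\label{eq:Critical}
\tw(G[S'\cup F])\geq|S'|-1\qquad\text{for all }S'\subseteq S.
\end{equation}

Take a tree-decomposition of $G[F]$ with bags $B_x$ of size at most $t$, whose tree has maximum degree at most $3$ and has at least one edge. For adjacent nodes $x$ and $y$, let $F_{xy}$ be the set of vertices outside $B_x$ that are in a bag on the $y$-side of the edge $xy$. For fixed $x$, the sets $F_{xy}$ partition $F\setminus B_x$, and no edge joins two of them. Also $F_{xy}\cap F_{yx}=\emptyset$. Fix two disjoint subsets of $S$ of size $324t$. Assign one of them, denoted $S_x$, to each node $x$, so that adjacent nodes receive different sets.

We claim that each node $x$ has a neighbour $y$ with $\tw(G[S_x\cup F_{xy}])\geq t$. Suppose that $x$ has no such neighbour. Partition $S_x$ into sets $A$ and $B$ of size $162t$, and do the following for each neighbour $y$ in turn. By Lemma~\ref{lem:Balanced}, $G[S_x\cup F_{xy}]$ has a separation of order at most $t$ with at least a third of $A$ on each side. One side contains at least half of $B$. Replace $B$ by a subset on that side, and $A$ by a subset on the other side, each a third of its previous size.

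There are at most three steps, so we may finish with $|A|=|B|=6t$. Let $Z$ be the union of $B_x$ and the separators used. Then $|Z|\leq4t$. A shortest path from $A$ to $B$ in $G[A\cup B\cup F]-Z$ would lie in one of the graphs $G[S_x\cup F_{xy}]$, which is impossible. So each component of $G[A\cup B\cup F]-Z$ has at most $6t$ vertices outside $F$. Therefore
\[\tw(G[A\cup B\cup F])\leq4t+6t+(t-1)<12t-1,\]
contrary to \eqref{eq:Critical}. This proves the claim.

Let each node select the edge to such a neighbour. A tree has more nodes than edges, so some edge $xy$ is selected by both ends. Then $G[S_x\cup F_{xy}]$ and $G[S_y\cup F_{yx}]$ are disjoint and have treewidth at least $t$, a contradiction.
\end{proof}

To connect these two subgraphs to a given well-linked set, we use extremal sets in the spirit of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT99}. Fix a bramble $\B$ of order $b\geq1$ in a graph $H$. A set $C\subseteq V(H)$ is \emph{big} if it contains an element of $\B$. In that case, every element of $\B$ that avoids $N(C)$ lies in $C$. These elements form a bramble of order at least $b-|N(C)|$, so
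\begin{equation}\label{eq:Big}
\tw(H[C])\geq b-1-|N(C)|.
\end{equation}
A \emph{core} is a big set $C$ such that $|N(C')|>|N(C)|$ for every big proper subset $C'$ of $C$. Every big set $D$ contains a core $C$ with $|N(C)|\leq|N(D)|$: among the big subsets of $D$, minimise $|N(C)|$ and then $|C|$.

\begin{lemma}\label{lem:Core}
Let $C$ be a core, let $Z:=N(C)$, and suppose that $b\geq2|Z|+2$.
\begin{enumerate}
\item[(a)] Every separation $(U,W)$ of $H[C\cup Z]$ has order at least $\min\{|Z\cap U|,|Z\cap W|\}$, with strict inequality if $U\cap W$ meets $C$. In particular, $Z$ is well-linked in $H[C\cup Z]$.
\item[(b)] For each $v\in C$, there is a core $C'\subseteq C\setminus\{v\}$ with $|N(C')|=|Z|+1$, and there are $|Z|+1$ disjoint paths from $Z\cup\{v\}$ to $N(C')$ in $H[(C\cup Z)\setminus C']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S:=U\cap W$. We may assume that $|S|\leq|Z|$. Then some element of $\B$ avoids $S\cup Z$. By symmetry, we may assume that it lies in $C':=C\setminus U$. Since $C'$ is big and $N(C')\subseteq S\cup(Z\setminus U)$,
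\[|Z|\leq|N(C')|\leq|S|+|Z|-|Z\cap U|.\]
If $S$ meets $C$, then $C'\neq C$ and the first inequality is strict.

(b) Some element of $\B$ avoids $Z\cup\{v\}$, so $C\setminus\{v\}$ is big. This set contains a core $C'$ with $|N(C')|\leq|Z|+1$, and equality holds because $C$ is a core. Suppose that the paths do not exist. By Menger's Theorem, some set $S\subseteq(C\cup Z)\setminus C'$ with $|S|\leq|Z|$ meets every path from $Z\cup\{v\}$ to $C'$ in $H[C\cup Z]$. The vertices reachable from $C'$ in $H[C\cup Z]-S$ form a big subset of $C\setminus\{v\}$ whose neighbourhood is contained in $S$. This is impossible, since $C$ is a core.
\end{proof}

The set $V(H)$ is big, so some core has no neighbours. If $b\geq2k+2$, then $k$ applications of (b), followed by (a), give a well-linked set of size $k$.

The next lemma is a contraction analogue of the deletable edge lemma used in \cite{Chuzhoy16}.

\begin{lemma}\label{lem:Contract}
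Let $X$ be well-linked in $G$. Suppose that $\tw(G[D])>2|N(D)|$ for some $D\subseteq V(G)\setminus X$. Then $X$ is well-linked in $G/e$ for some edge $e$ of $G[D]$.
\end{lemma}

\begin{proof}
Take a bramble of order at least $2|N(D)|+2$ in $G[D]$, and regard it as a bramble in $G$. Let $C\subseteq D$ be a core whose neighbourhood $Z$ has size at most $|N(D)|$. Put $Y:=C\cup Z$. By \eqref{eq:Big}, $G[C]$ has an edge $e$.

Suppose that $X$ is not well-linked in $G/e$. A separation of $G/e$ that violates \eqref{eq:WL} must have the new vertex in its separator. So $G$ has a separation $(U,W)$ with both ends of $e$ in $U\cap W$ and
\[|U\cap W|\leq\min\{|X\cap U|,|X\cap W|\}.\]
By Lemma~\ref{lem:Core}(a) and symmetry, we may assume that $|U\cap W\cap Y|>|Z\cap U|$. Now $(U\setminus C,W\cup Y)$ is a separation of $G$ with separator $((U\cap W)\setminus Y)\cup(Z\cap U)$. Its order is less than $|U\cap W|$, and its sides contain $X\cap U$ and $X\cap W$ respectively. This contradicts \eqref{eq:WL}.
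\end{proof}

\begin{lemma}\label{lem:Split}
Let $r\geq1$ be an integer. Let $A$ and $B$ be disjoint sets of size $2^{16}r$ whose union is well-linked in $G$. Then there are disjoint subgraphs $G_1,G_2$ of $G$, a matching $M$ of $r$ edges between them, and $r$-element sets $A'\subseteq A$ and $B'\subseteq B$ that avoid $V(M)$, such that:
\begin{itemize}
\item each of $A'$ and $B'$ is contained in $V(G_1)$ or in $V(G_2)$, possibly the same one;
\item $(A'\cup B'\cup V(M))\cap V(G_i)$ is well-linked in $G_i$, for $i\in[2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X:=A\cup B$. If $e$ is an edge of $G-X$, then a solution for $G/e$ gives a solution for $G$ by undoing the contraction. So by induction and Lemma~\ref{lem:Contract}, we may assume that
\begin{equation}\label{eq:Reduced}
\tw(G[D])\leq2|N(D)|\qquad\text{for all }D\subseteq V(G)\setminus X.
\end{equation}

Call $Y\subseteq V(G)$ \emph{rich} if $|Y\cap X|\geq9r$ or $\tw(G[Y])\geq54r$. We claim that any two rich sets are joined by $9r$ disjoint paths. Otherwise there is a separation $(U,W)$ of order less than $9r$ with both sides rich. By \eqref{eq:WL}, we may assume that $|X\cap U|<9r$. The set $S:=U\cap(W\cup X)$ has size less than $18r$ and contains $N(U\setminus S)$. By \eqref{eq:Reduced}, $\tw(G[U])\leq3|S|<54r$. So $U$ is not rich, which proves the claim.

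Lemma~\ref{lem:Balanced} and \eqref{eq:WL} give $\tw(G)\geq|X|/3-1\geq648\cdot63r$. By Lemma~\ref{lem:Two}, $G$ has disjoint subgraphs $H_1$ and $H_2$, each with a bramble of order greater than $63r$. We maintain a core $C_i$ in each $H_i$, with $Z_i:=N_{H_i}(C_i)$ initially empty. We also maintain a family of disjoint directed paths in $G-(C_1\cup C_2)$, initially empty. Let $S$ and $T$ be the sets of first and last vertices of these paths. There are $9r$ steps. Each step adds one path and increases each $|Z_i|$ by at most $1$. Thus Lemma~\ref{lem:Core} always applies, and both cores remain rich by \eqref{eq:Big}. Regard each edge of $G$ as a pair of opposite arcs.

During the first $4r$ steps, we have $S\subseteq X$ and $T=Z_1\cup Z_2$. Let $Y:=A$ in the first $2r$ of these steps, and let $Y:=B$ in the others. To perform a step, ignore all arcs with their tail in $C_1\cup C_2$. By the claim, Lemma~\ref{lem:Augment} applies with $S^*=S\cup Y$ and $T^*=T\cup C_1\cup C_2$. The new family has one additional first vertex, which is in $Y$, and one additional last vertex $v\in C_i$ for some $i$. It meets $C_1\cup C_2$ only in $v$. Apply Lemma~\ref{lem:Core}(b) to $C_i$ and $v$. Replace $C_i$ by the new core, and prolong the paths that end in $Z_i\cup\{v\}$ along the paths given by that lemma. The added vertices lie in the old set $C_i\setminus\{v\}$, so the paths remain disjoint. Let $S_0$ be the set $S$ after these $4r$ steps.

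During the last $5r$ steps, we maintain a set $Z^+\subseteq Z_1\setminus S_0$, initially empty, such that
\[S=S_0\cup Z^+\qquad\text{and}\qquad T=(Z_1\setminus Z^+)\cup Z_2.\]
To perform a step, ignore all arcs with their head in $C_1$ or their tail in $C_2$. By the claim, Lemma~\ref{lem:Augment} applies with $S^*=S\cup C_1$ and $T^*=T\cup C_2$. The new family meets $C_1$ only in a new first vertex $s$, and meets $C_2$ only in a new last vertex $v$. Apply Lemma~\ref{lem:Core}(b) to $C_1$ and $s$, and to $C_2$ and $v$. Prolong the paths backwards from $Z^+\cup\{s\}$ and forwards from $T\cup\{v\}$. The first vertices of the paths prolonged backwards form the new set $Z^+$. Thus $|Z^+|$ increases by $1$, while $|Z_1\setminus Z^+|$ is unchanged.

At the end, $|Z^+|=5r$ and $|Z_1\setminus Z^+|\leq4r$. So we can select $r$ paths from $Z^+$ to $Z_2$. Let $M$ consist of one edge from each; deleting $M$ cuts them into $2r$ pieces. Of the $2r$ paths that start in $S_0\cap A$, select $r$ that end in the same set $Z_i$, and let $A'$ be their set of first vertices. Define $B'$ likewise, and regard these $2r$ paths as pieces too.

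Every vertex of $Z_1\cup Z_2$ lies in $Z^+$ or $T$. Hence each piece meets $C_1\cup Z_1\cup C_2\cup Z_2$ in exactly one vertex, which is an end of the piece. Let $G_i$ be the union of $H_i[C_i\cup Z_i]$ and the pieces that meet $Z_i$. The vertices of $A'\cup B'\cup V(M)$ in $G_i$ are joined to distinct vertices of $Z_i$ by disjoint pendant paths, possibly of length $0$. By Lemma~\ref{lem:Core}(a), they form a well-linked set in $G_i$.
\end{proof}

\section{Mixers}\label{sec:Mixers}

A graph on a vertex set $V$ is an \emph{$(s,m)$-mixer} if there is a symmetric stochastic matrix $Q$ indexed by $V$ such that $Q(u,v)=0$ for distinct non-adjacent $u$ and $v$, and every entry of $Q^m$ is at most $\frac{3}{2s}$. We need the cut player to build a mixer in a number of rounds that depends on $s$ but not on $|V|$.

Anand, Lee, Li and Saranurak \cite{ALLS24} showed that $O(\log s)$ rounds suffice to make all sets of size at most $s$ expand. We give a full proof of the version that we need. Its first half adapts the entropy argument of Khandekar, Khot, Orecchia and Vishnoi \cite{KKOV07}, and its second half is the standard Cheeger--Nash argument.

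\begin{lemma}\label{lem:Mixer}
Let $2\leq s\leq|V|$. In $O(\log s)$ rounds in which subsets of $V$ may be named, the cut player can force an $(s,m)$-mixer on $V$ with $m=O(\log^3s)$.
\end{lemma}

\begin{proof}
Let $n:=|V|$ and $\sigma:=\min\{2s,n/2\}$. We consider only the edges added in these rounds, and write $e(S,T)$ for the number of them between $S$ and $T$.

Before each round, the cut player does the following. Start with $U:=V$. While $|V\setminus U|<n/4$ and some $S\subseteq U$ satisfies $|S|\leq\sigma$ and $e(S,U\setminus S)<|S|/16$, remove $S$ from $U$. The removed sets and the final set $U$ are the \emph{parts}. At most $n/16$ edges join different parts.

Suppose that $|V\setminus U|\geq n/4$. Then some union $A$ of removed sets satisfies $n/4\leq|A|\leq n/2$: take the last set if its size is at least $n/4$, and take all of them otherwise. The cut player names $A$ and any $B\subseteq V\setminus A$ of the same size. We show that this case occurs $O(\log s)$ times.

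Let $P$ be a doubly stochastic matrix indexed by $V$, initially the identity. Whenever an edge $uv$ is added, replace rows $u$ and $v$ by their average. Define
\[f(x):=(x+1/\sigma)\ln(1+\sigma x)\qquad\text{and}\qquad\Phi:=\sum_{u,w}f(P(u,w)).\]
Then $\Phi\geq0$ always, and $\Phi\leq2n\ln(1+\sigma)$ initially. Since $f''(x)=1/(x+1/\sigma)$,
\begin{equation}\label{eq:Convex}
f(x)+f(y)-2f\Big(\frac{x+y}{2}\Big)\geq\frac{(x-y)^2}{4(x+y+1/\sigma)}\qquad\text{for }x,y\geq0.
\end{equation}
Fix the parts of the current round, and consider the sum of $P(u,w)$ over all $u,w$ in different parts. This sum was initially $0$. Each earlier edge within a part left it unchanged, and each earlier edge between parts increased it by at most $1$. So it is now at most $n/16$. Let $u'$ be the vertex that is matched to $u\in A$ in this round. Summing over all $u\in A$ and all $w$ in the same part as $u$, we obtain
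\begin{align*}
\sum\big(P(u,w)-P(u',w)\big)&\geq|A|-2\cdot\tfrac{n}{16}\geq\tfrac n8,\\
\sum\big(P(u,w)+P(u',w)+1/\sigma\big)&\leq3|A|\leq\tfrac{3n}{2}.
\end{align*}
By \eqref{eq:Convex} and the Cauchy--Schwarz inequality, $\Phi$ decreases by at least $n/384$ in this round.

So after $O(\log s)$ rounds, the procedure stops with $|V\setminus U|<n/4$. In one last round, the cut player names $V\setminus U$ and a subset of $U$. Now
\begin{equation}\label{eq:Expand}
e(S,V\setminus S)\geq|S|/48\qquad\text{whenever }|S|\leq\sigma.
\end{equation}
Indeed, if $|S\cap U|\geq|S|/3$, then this holds because $S\cap U$ could not be removed. Otherwise, the last matching contributes at least $|S\setminus U|-|S\cap U|\geq|S|/3$ edges.

Let $d=O(\log s)$ be the number of rounds played, so all degrees are at most $d$. For $g\in\mathbb{R}^V$, let $\|g\|$ be the Euclidean norm, and let $\D(g):=\sum_{uv}(g(u)-g(v))^2$, summed over the edges. Suppose that $g\geq0$ has at most $\sigma$ nonzero entries. Applying \eqref{eq:Expand} to the level sets of $g^2$, and then Cauchy--Schwarz, gives
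\[\tfrac1{48}\|g\|^2\leq\sum_{uv}|g(u)^2-g(v)^2|\leq\sqrt{2d\,\D(g)}\,\|g\|.\]
Thus $\D(g)\geq\gamma\|g\|^2$, where $\gamma:=1/(2\cdot48^2d)$. We deduce that every probability vector $p$ satisfies
\[\D(p)\geq\gamma(\|p\|^2-1/s).\]
If $\sigma=2s$, then take $g:=\max\{p-1/\sigma,0\}$, for which $\D(p)\geq\D(g)$ and $g^2\geq p^2-p/s$ entrywise. If $\sigma=n/2$, then let $\tau$ be a median of the entries of $p$. Taking for $g$ the positive and negative parts of $p-\tau$ gives $\D(p)\geq\gamma\|p-\tau\|^2\geq\gamma(\|p\|^2-1/n)$, and $n\geq s$.

Let $Q:=I-L/(2d)$, where $L$ is the Laplacian matrix. Then $Q$ is symmetric and stochastic, with eigenvalues in $[0,1]$. So $\|Qp\|^2\leq\langle p,Qp\rangle=\|p\|^2-\D(p)/(2d)$, and hence
\[\|Qp\|^2-\tfrac1s\leq\big(1-\tfrac{\gamma}{2d}\big)\big(\|p\|^2-\tfrac1s\big).\]
Therefore, for some $h=O(d^2\log s)$, every column of $Q^h$ has squared norm at most $\frac3{2s}$. Each entry of $Q^{2h}$ is the inner product of two such columns. So we may take $m:=2h$.
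\end{proof}

\section{Pyramids}\label{sec:Pyramids}

It remains to show that the cut player can force a large complete minor. Let $J\geq1$ and $n:=16^J$. Put $s_j:=64^j$ for $1\leq j<J$, and $s_J:=128^J$. By Lemma~\ref{lem:Mixer}, there is a constant $c_1$ such that, on any set of at least $s_j$ vertices, an $(s_j,m)$-mixer with $m\leq c_1j^3$ can be forced in $O(j)$ rounds.

A \emph{pyramid of height $J$} is a graph whose vertex set is partitioned into \emph{levels} $U_0,\dots,U_J$ with $|U_j|=2^{-j}n^2$, such that for each $j\in[J]$:
\begin{itemize}
\item each vertex of $U_j$ has two designated neighbours in $U_{j-1}$, called its \emph{children}, and these pairs partition $U_{j-1}$;
\item $U_j$ induces an $(s_j,m_j)$-mixer, with matrix $Q_j$ say, where $m_j\leq c_1j^3$.
\end{itemize}
Note that $s_j\leq|U_j|$, with equality for $j=J$. The set $U_0$ is the \emph{base}. A \emph{double pyramid} is the union of two pyramids $\Pi$ and $\Pi'$ of the same height that have the same base and are otherwise disjoint.

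We shall find a complete bipartite minor in a double pyramid, with one side in $\Pi'$ and the other in $\Pi-U_0$. As in the work of Krivelevich and Nenadov \cite{KN21} on expanders, each new branch set is generated by random walks and is then joined to the branch sets that it misses. Repairing ever fewer missing adjacencies by ever longer paths goes back to Fountoulakis, K\"uhn and Osthus \cite{FKO09}. Here the walks branch, so that little of the small upper levels is used.

The following definitions refer to one pyramid.

\subsection*{Descents}
A \emph{leg} from $v\in U_{j+1}$ is the random walk that moves to a uniformly random child of $v$, and then takes $m_j$ steps according to $Q_j$, where $m_0:=0$. A \emph{descent} from $v\in U_j$ consists of $j$ consecutive legs. Its last vertex is its only vertex in $U_0$. A \emph{full descent} is a descent from a uniformly random vertex of $U_J$. Each $Q_j$ is doubly stochastic, so at any fixed time a full descent is uniformly distributed on its current level.

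Let $p(v,z)$ be the probability that a descent from $v$ ends at $z\in U_0$. By uniformity, $\sum_{v\in U_j}p(v,z)=2^{-j}$. A leg into $U_j$ ends at any given vertex with probability at most $\frac32\cdot64^{-j}$. Conditioning on the first leg, we find that $p(v,z)=O(64^{-j})$ for all $v\in U_j$ and $0\leq j\leq J$. Define
\[\kappa_j(z,z'):=\frac1{|U_j|}\sum_{v\in U_j}p(v,z)\,p(v,z').\]
This is the joint distribution of the ends of two independent descents from one uniformly random vertex of $U_j$. Since $|U_j|^{-1}\sum_{v\in U_j}p(v,z')=n^{-2}$,
\begin{equation}\label{eq:Kernel}
\kappa_j(z,z')=O(64^{-j}n^{-2}).
\end{equation}

\subsection*{Costs}
The \emph{cost} of a vertex set $Z$ is
\[\cost(Z):=\sum_{j=1}^J4(m_j+1)\frac{|Z\cap U_j|}{|U_j|}.\]
Now fix a set $Z$ disjoint from $U_0$; it will consist of the vertices already used. A vertex $v\in U_J$ is \emph{safe} if the $m_J$-step walk from $v$ according to $Q_J$ meets $Z$ with probability less than $\frac14$. By Markov's inequality, the fraction of $U_J$ that is not safe is at most the last term of $\cost(Z)$. A walk is \emph{clear} if it starts at a safe vertex and avoids $Z$. By the union bound,
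\begin{equation}\label{eq:Clear}
\Pr[\text{a full descent is not clear}]\leq\cost(Z).
\end{equation}

The entries of $Q_J^{m_J}$ are at most $3/(2|U_J|)$. So from a safe vertex, more than half of $U_J$ can be reached in at most $m_J$ steps within $U_J\setminus Z$. Thus any two safe vertices are joined by a path in $U_J\setminus Z$ of length at most $2m_J$. Call such a path a \emph{link}. Since $(m_j+1)^22^j=O(3^j)$, a leg into $U_j$ or a descent from $U_j$ has cost $O(3^jn^{-2})$, and a link has cost $O(3^Jn^{-2})$.

\subsection*{Cascades}
A \emph{cascade} is the following random process, which has $n_j:=4^{-j}n$ \emph{particles} at level $j$. Place $n_J$ particles independently and uniformly in $U_J$. For $j=J-1,\dots,0$, each particle at level $j+1$ has four offspring. Each offspring independently follows a leg from the position of its parent, and is placed at the end of that leg.

The \emph{history} of a particle is the walk that leads to it from its ancestor at level $J$. It is distributed as an initial part of a full descent. A particle is \emph{live} if its history is clear. The \emph{trace} of the cascade consists of the vertices outside $U_0$ in the histories of live particles, together with fewer than $n_J$ links that connect the live particles at level $J$. The trace avoids $Z\cup U_0$, and is connected or empty. Its cost is always at most
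\begin{equation}\label{eq:Trace}
\sum_{j=0}^Jn_j\cdot O(3^jn^{-2})=O(1/n).
\end{equation}

\medskip
Now consider a double pyramid $\Pi\cup\Pi'$. Write $\kappa_j$ and $\kappa'_j$ for the distributions defined above in $\Pi$ and $\Pi'$ respectively. For $W\subseteq U_0$, let
\[\En_j(W):=\sum_{z,z'\in W}\kappa_j(z,z')\qquad\text{and}\qquad\En(W):=\sum_{j=0}^J12^j\En_j(W).\]
Thus $\En(W)$ is small when $W$ is well spread out as seen from $\Pi$.

\begin{lemma}\label{lem:FirstSide}
There are constants $\alpha\in(0,1)$ and $\beta>0$ such that $\Pi'$ has $\lceil\alpha n\rceil$ disjoint connected subgraphs, each of which meets $U_0$ in a set $W$ with $|W|\geq n/\beta$ and $\En(W)\leq\beta/n$.
\end{lemma}

\begin{proof}
We choose the subgraphs one at a time, each with cost $O(1/n)$ in $\Pi'$ and with at most $n$ vertices in $U_0$. Suppose that fewer than $\alpha n$ have been chosen. Let $Z_0$ and $Z$ be the sets of their vertices inside and outside $U_0$ respectively. If $\alpha$ is small enough, then $|Z_0|\leq n^2/8$ and $\cost(Z)\leq\frac18$.

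Run a cascade in $\Pi'$. Let $z_1,\dots,z_n$ be the positions of the particles at level $0$. Call such a particle \emph{good} if it is live and its position is not in $Z_0$. By \eqref{eq:Clear}, each is good with probability at least $\frac34$. So with probability at least $\frac12$, at least $n/2$ are good.

Consider an ordered pair $a,b$ of particles at level $0$. Suppose that their nearest common ancestor is at level $i$, where $i=0$ if $a=b$. Then $(z_a,z_b)$ has distribution $\kappa'_i$. Both $\kappa_j$ and $\kappa'_i$ are probability distributions that satisfy \eqref{eq:Kernel}, so
\[\Ex\,\kappa_j(z_a,z_b)=\sum_{z,z'}\kappa_j(z,z')\,\kappa'_i(z,z')=O(64^{-\max\{i,j\}}n^{-2}).\]
There are at most $4^in$ such pairs. If $a$ and $b$ have no common ancestor, then $z_a$ and $z_b$ are independent and uniform, so $\Ex\,\kappa_j(z_a,z_b)=n^{-4}$. Since $16^j\leq n$,
\[\Ex\sum_{a,b}\kappa_j(z_a,z_b)\leq n^{-2}+O(1/n)\sum_{i\geq0}4^i64^{-\max\{i,j\}}=O(16^{-j}/n).\]
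Hence $E:=\sum_j12^j\sum_{a,b}\kappa_j(z_a,z_b)$ has expectation at most $c_2/n$, for some constant $c_2$. By Markov's inequality, there is an outcome with $E\leq4c_2/n$ and with at least $n/2$ good particles. Fix such an outcome.

Let $W$ be the set of positions of the good particles. Then $\En(W)\leq E$. Since $\kappa_0(z,z)=n^{-2}$, at most $n^2E\leq4c_2n$ ordered pairs satisfy $z_a=z_b$. By Cauchy--Schwarz,
\[|W|\geq\frac{(n/2)^2}{4c_2n}=\frac{n}{16c_2}.\]
The union of $W$ and the trace is connected and avoids $Z\cup Z_0$. Its cost is $O(1/n)$ by \eqref{eq:Trace}. It is the next subgraph, with $\beta:=16c_2$.
\end{proof}

Let $\mathcal{W}$ be the family of disjoint sets $W$ given by Lemma~\ref{lem:FirstSide}. Thus $\alpha n\leq|\mathcal{W}|\leq n$. From now on we work in $\Pi$. Given $Z\subseteq V(\Pi)\setminus U_0$, say that $W\in\mathcal{W}$ is \emph{exposed} if
\[\Pr[\text{a full descent is clear and ends in }W]\geq\frac1{2\beta n}.\]
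A full descent ends in $W$ with probability $|W|/n^2\geq1/(\beta n)$. Since the sets in $\mathcal{W}$ are disjoint, \eqref{eq:Clear} implies that
\begin{equation}\label{eq:Exposed}
\text{at most $2\beta n\cost(Z)$ sets in $\mathcal{W}$ are not exposed.}
\end{equation}

\begin{lemma}\label{lem:SecondSide}
Let $Z\subseteq V(\Pi)\setminus U_0$, and suppose that some set in $\mathcal{W}$ is exposed. Then $\Pi-(Z\cup U_0)$ has a connected subgraph of cost $O(1/n)$ that has a neighbour in every exposed set.
\end{lemma}

\begin{proof}
Run a cascade in $\Pi$, and fix an exposed set $W$. Let $g(v)$ be the probability that a descent from $v$ avoids $Z$ and ends in $W$. Give a particle at $v$ the \emph{value} $g(v)$ if it is live, and the value $0$ otherwise. For $0\leq j\leq J$, let $Y_j=Y_j(W)$ be the average value of the $n_j$ particles at level $j$. Let $Y_{J+1}$ be the probability that a full descent is clear and ends in $W$. This is a constant, and $Y_{J+1}\geq1/(2\beta n)$.

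Conditional on the histories of all particles above level $j$, the values at level $j$ are independent, and $Y_j$ has mean $Y_{j+1}$. So $Y_{J+1},Y_J,\dots,Y_0$ is a martingale. Unconditionally, each particle at level $j$ is uniform in $U_j$. So the second moment of its value is at most
\[\frac1{|U_j|}\sum_{v\in U_j}\Big(\sum_{z\in W}p(v,z)\Big)^2=\En_j(W).\]
Therefore $\Ex(Y_j-Y_{j+1})^2\leq\En_j(W)/n_j$. Martingale differences are orthogonal, so Chebyshev's inequality gives
\[\Pr[Y_i=0]\leq(2\beta n)^2\sum_{j=i}^J\frac{\En_j(W)}{n_j}=4\beta^2n\sum_{j=i}^J4^j\En_j(W).\]
It follows that
\[\sum_{i=0}^J3^i\Pr[Y_i=0]\leq6\beta^2n\,\En(W)\leq6\beta^3.\]
Summing over the exposed sets, we see that some outcome of the cascade satisfies
\begin{equation}\label{eq:Repairs}
\sum_{W\text{ exposed}}\ \sum_{i\,:\,Y_i(W)=0}3^i\leq6\beta^3n.
\end{equation}

Fix this outcome. Start with its trace $T$, and consider the exposed sets $W$ in turn. If $Y_0(W)>0$, then some live particle is in $W$, so $T$ already has a neighbour in $W$. Otherwise, let $i\leq J$ be greatest with $Y_i(W)=0$.

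If $i<J$, then some live particle at level $i+1$ has positive value. So some descent from its position avoids $Z$ and ends in $W$. Add this descent to $T$, except for its last vertex.

If $i=J$, then take a clear full descent that ends in $W$; one exists because $W$ is exposed. Add it to $T$, except for its last vertex. If $T$ was nonempty, then it already contained a safe vertex, and we also add a link from that vertex to the start of the descent.

In both cases, $T$ is now connected, avoids $Z\cup U_0$, and has a neighbour in $W$. Its cost has increased by $O(3^in^{-2})$. By \eqref{eq:Trace} and \eqref{eq:Repairs}, the final cost is $O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:PyramidMinor}
For some constant $\delta>0$, every double pyramid of height $J$ has a complete minor of order $\lfloor\delta16^J\rfloor$.
\end{lemma}

\begin{proof}
Let $c_3/n$ bound the cost in Lemma~\ref{lem:SecondSide}. Choose $\delta\leq\alpha/2$ with $2\beta c_3\delta\leq\alpha/2$, and let $h:=\lfloor\delta n\rfloor$. Starting with $Z=\emptyset$, apply Lemma~\ref{lem:SecondSide} $h$ times, each time adding the vertices of the new subgraph to $Z$. We always have $\cost(Z)\leq c_3\delta$. So by \eqref{eq:Exposed}, at least $\alpha n/2\geq h$ sets are exposed at all times.

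Enlarging $Z$ creates no new clear walks, so a set that is exposed at the end was exposed throughout. Each such set is therefore adjacent to all $h$ new subgraphs. Together with the corresponding subgraphs from Lemma~\ref{lem:FirstSide}, these give a $K_{h,h}$-minor. Contracting a perfect matching gives a $K_h$-minor.
\end{proof}

\begin{lemma}\label{lem:CutPlayer}
For every $\ell\geq1$, there is an integer $k=O(\ell^2)$ such that the cut player can force a $K_\ell$-minor in the tapered game of size $k$.
\end{lemma}

\begin{proof}
Let $J\geq1$ be least with $\delta16^J\geq\ell$. Then $n=16^J=O(\ell)$. By Lemma~\ref{lem:PyramidMinor}, it suffices to force a double pyramid of height $J$. Denote its levels by $U_j$ and $U'_j$, where $U'_0=U_0$. Number the vertices $1,2,\dots$ in decreasing order of level, so that $U_j\cup U'_j\subseteq[4\cdot2^{-j}n^2]$.

The cut player proceeds in stages $j=1,\dots,J$. In stage $j$, two rounds match $U_j$ to the two halves of $U_{j-1}$, and two rounds do the same for $U'_j$ and $U'_{j-1}$. By Lemma~\ref{lem:Mixer}, a further $O(j)$ rounds produce the mixers on $U_j$ and $U'_j$.

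Each round in stage $j$ has index at most $c_4j^2$, for some constant $c_4$, and involves only vertices in $[8\cdot2^{-j}n^2]$. So all these moves are legal provided that
\[k\geq8\,(2c_4j^2)^{272}\,2^{-j}\,n^2\qquad\text{for all }j\in[J].\]
Since $j^{544}2^{-j}$ is bounded, this holds for some $k=O(n^2)=O(\ell^2)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:Main} and~\ref{thm:Apps}. The constant $c$ that the argument gives is enormous, and we have not tried to reduce it. A proof with a moderate constant would be of interest.

\end{document}
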